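\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[A short proof of the annealed-Gaussian transition]
{A short proof of the annealed-Gaussian transition
for reaction-diffusion in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Key words and phrases.} Parabolic Anderson model, branching
random walk, intermittency, law of large numbers, central limit theorem.}

\begin{document}

\begin{abstract}
Consider random walks on $\Z^d$ which split and die at i.i.d.\
site-dependent rates, and average the expected population at time $t$ over
the starting points in a box of side of order $L(t)$. Ben Arous, Molchanov
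and Ram\'\i rez determined the scales $L(t)$ at which this average begins to
obey a law of large numbers and a central limit theorem. We give a short
proof of their theorem, under their hypotheses. The lattice is cut once into
cubes. A suitable translation of the cubes makes the discarded paths
negligible both in mean and in variance, and all four assertions then follow
from one moment bound for a sum of independent variables. The box can be
replaced by any finite set of the same cardinality.
\end{abstract}

\maketitle

\section{Introduction}

A population evolving in a random medium can be observed in one frozen
sample of the medium, or after averaging over all samples. When rare and very
favorable regions dominate the average, these quenched and annealed
descriptions disagree. One can pass from the first to the second by keeping
the medium frozen and spreading the initial population over a region which
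grows with time. A large enough region contains many of the rare spots, and
so performs the average by itself. The problem is to say how large it has to
be.

For motionless particles this is a question about sums of i.i.d.\ random
exponentials, which were analyzed by Ben Arous, Bogachev and Molchanov
\cite{bbm}. Ben Arous, Molchanov and Ram\'\i rez added diffusion, first among
hard obstacles \cite{bmr05} and then for general branching and annihilation
rates \cite{bmr}. Later work has dealt with stable fluctuations for special
potentials \cite{gs,bmr19}, with time-dependent noise \cite{cm}, and with
white noise on the line \cite{kky}. Our subject is the main theorem of
\cite{bmr}.

Let $v_+(x)\in[0,\infty)$ and $v_-(x)\in[0,\infty]$ be the branching and
annihilation rates at $x\in\Z^d$. The pairs $(v_-(x),v_+(x))$ are i.i.d.\
under a law $\mu$, whose expectation is written $\langle\cdot\rangle$, and
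$v:=v_+-v_-$ is the effective potential. Particles jump to each neighboring
site at rate $\kappa\ge0$. We write $m(x,t)$ for the expected number of
particles at time $t$, in the given medium, descending from one particle at
$x$. There are two hypotheses.

\medskip
\noindent{\bf Assumption (E).} {\it We have $\mu[v(0)=-\infty]<1$, and
$H(t):=\log\langle e^{tv(0)}\rangle<\infty$ for all $t>0$.}
\medskip

\noindent Put $M(t):=\langle m(0,t)\rangle$ and $H_1:=\log M$. For
$\theta\ge-1$, $\theta\ne0$, the {\it intermittency exponents} are
\begin{equation}\label{F}
F_\theta(t):=\frac{H_1((1+\theta)t)-(1+\theta)H_1(t)}{\theta}.
\end{equation}

\medskip
\noindent{\bf Assumption (MI).} {\it For every $\theta\neq0$ sufficiently
close to $0$,
$$
\lim_{t\to\infty}\frac{F_{2\theta}(t)-F_\theta(t)}
{\theta\log(\kappa t+e)}=\infty .
$$}

\noindent This is the form given in the abstract of \cite{bmr}. The body of
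that paper has $\log t$ in place of $\log(\kappa t+e)$, which is equivalent
if $\kappa>0$ and more restrictive if $\kappa=0$.

The theorem distinguishes the four regimes of Table 1. We obtain each of them
from the same estimate for moments of order $p$, with $p$ as in the third
column.

\medskip
\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Regime & Scale & Moment & Last step\\
\hline
Non-annealed & $d\log L\le F_{-\epsilon}(t)$ & $0<p<1$ & subadditivity\\
Annealed & $d\log L\ge F_{\epsilon}(t)$ & $1<p<2$ & von Bahr--Esseen\\
Non-Gaussian & $d\log L\le F_{-\epsilon}(2t)$ & $1\le p<2$ & von Bahr--Esseen\\
Gaussian & $d\log L\ge F_{\epsilon}(2t)$ & $p>2$ & Lyapunov\\
\hline
\end{tabular}

\smallskip
{\small{\bf Table 1.} The four regimes and their proofs.}
\end{center}
\medskip

The proof in \cite{bmr} truncates each $m(x,t)$ to a box centered at $x$.
It controls the error by exit time estimates on dyadic scales, compares
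$\langle m(0,t)^p\rangle$ with $M(pt)$ from both sides, and derives
asymptotics for sums of correlations. The truncated variables are still
dependent, and they are separated by two further partitions, one into parity
classes and one into boxes and strips. We need none of these steps. We kill
the walk when it crosses the walls of a single tiling by cubes, which gives
independent variables at once. The main point is Proposition \ref{partition}:
the mean and the variance of the total population define a probability
measure on paths, under which the expected number of jumps is
$O(1+\kappa t)$. Hence some translate of a tiling of mesh $\ell$ loses only a
fraction $O((1+\kappa t)/\ell)$ of both. This holds however small the set of
starting points is.

Several ingredients come from earlier work. The reduction to independent
blocks, followed by the three tools in the last column of Table 1, is the
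plan of \cite{bmr05,bmr}, following \cite{bbm}. The use of the principal
eigenvalue in Lemma \ref{moment} and the positivity in Lemma
\ref{correlation} appear in \cite[Section 4]{bmr}. Killing at the walls of
disjoint cubes is used in \cite{gs,kky}. Choosing the best translate of a grid
is the shifting technique of Hochbaum and Maass \cite{hm} and Baker
\cite{baker}, and averages over translates also serve to localize eigenvalues
of the Anderson Hamiltonian, as in \cite{bk}. The identity in Lemma
\ref{annealed} is a standard mass transport computation. No result of
\cite{bmr} is assumed below.

Section 2 defines the process and states the theorem. Section 3 contains three
elementary lemmas on moments and correlations. In Section 4 we choose the
tiling and prove the theorem.

\section{Notation and results}

We first express $m$ through the paths of a single random walk, and then
state the result.

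\subsection{The reaction-diffusion process}
Particles evolve independently. A particle at $x$ jumps at total rate
$D:=2d\kappa$, splits in two at rate $v_+(x)$ and dies at rate $v_-(x)$.
Sites with $v(x)=-\infty$ are {\it traps}, where death is immediate.

Let $X$ be the simple symmetric random walk with jump rate $D$, with law $P_x$
when started at $x$. The {\it weight} of its path up to time $t$ is
$$
W_t(X):=\exp\int_0^t v(X_s)\,ds,
$$
understood to be $0$ if the path visits a trap. For a finite set
$B\subset\Z^d$, let $A_B$ be the symmetric matrix, indexed by the sites of $B$
which are not traps, with $A_B(x,x)=v(x)-D$, $A_B(x,y)=\kappa$ for neighbors
$x,y$, and all other entries $0$. The particles whose ancestral line has stayed
in $B$ form a Markov branching process with finitely many types, whose mean
matrix is $e^{tA_B}$ \cite[Section V.7]{an}. The finite Feynman--Kac formula
reads
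\begin{equation}\label{fkB}
e^{tA_B}(x,y)=E_x\big[W_t;\ X_t=y,\ X_{[0,t]}\subset B\big];
\end{equation}
indeed, conditioning on the first jump shows that the right side solves
$K'=A_BK$, $K(0)=I$. The process on $\Z^d$ is the increasing limit as
$B\uparrow\Z^d$, so monotone convergence gives
$$
m(x,t)=E_x[W_t].
$$

For $t>0$, Jensen's inequality gives
$W_t^p\le t^{-1}\int_0^te^{ptv(X_s)}ds$ for $p>0$, while the path without
jumps gives $m(0,t)\ge e^{tv(0)-Dt}$. We thus have, for every path, the
familiar bounds (compare \cite{gm})
\begin{equation}\label{basic}
\langle W_t(X)^p\rangle\le e^{H(pt)},\qquad
e^{H(t)-Dt}\le M(t)\le e^{H(t)} .
\end{equation}
In particular $0<M(t)<\infty$ under {\bf (E)}, and $M$ is bounded above on
bounded intervals.

\subsection{The annealed-Gaussian transition}
Let $\Lambda_L:=[-L,L]^d\cap\Z^d$ and
$$
m^L(t):=\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}m(x,t).
$$

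\begin{theorem}[{\cite[Theorem 1]{bmr}}]\label{main}
Assume {\bf (E)} and {\bf (MI)}, and let $L=L(t)\ge0$. Each hypothesis below
is required for some $\epsilon>0$ (with $\epsilon\le1$ when $F_{-\epsilon}$
occurs) and all large $t$, and limits are taken as $t\to\infty$.
\begin{itemize}
\item[(i)] {\bf Law of large numbers.} In $\mu$-probability,
$$
\frac{m^L(t)}{\langle m(0,t)\rangle}\longrightarrow
\begin{cases}
1&\text{if } L(t)\ge\exp\{\frac1dF_\epsilon(t)\},\\[2pt]
0&\text{if } L(t)\le\exp\{\frac1dF_{-\epsilon}(t)\}.
\end{cases}
$$
\item[(ii)] {\bf Central limit theorem.} In distribution,
$$
\frac{m^L(t)-\langle m(0,t)\rangle}{\sqrt{\Var m^L(t)}}\longrightarrow
\begin{cases}
{\mathcal N}(0,1)&\text{if } L(t)\ge\exp\{\frac1dF_\epsilon(2t)\},\\[2pt]
0&\text{if } L(t)\le\exp\{\frac1dF_{-\epsilon}(2t)\}.
\end{cases}
$$
\end{itemize}
\end{theorem}

\begin{remark}
The denominator in (ii) is printed in \cite{bmr} as $\sqrt{\Var m(0,t)}$.
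For the Gaussian limit this is a misprint: when $\kappa=0$ it is too large by
the factor $|\Lambda_L|^{1/2}$, and Section 5.5 of that paper uses the
normalization above. For the limit $0$, our statement implies the printed one,
because $\Var m^L(t)\le\Var m(0,t)$.
\end{remark}

\begin{remark}
The proof uses the box only through its cardinality. The theorem therefore
holds for averages over arbitrary nonempty finite sets $\Lambda(t)\subset\Z^d$,
with $|\Lambda(t)|^{1/d}$ in place of $L(t)$.
\end{remark}

\section{Moment and correlation estimates}

Assumption {\bf (E)} is in force from now on. We consider in turn the first
moment $m$, its truncation to a finite set, and the weights of individual
paths.

\subsection{The annealed first moment}

\begin{lemma}\label{annealed}
The following hold.
\begin{itemize}
\item[(i)] $\langle m(0,s)\,m(0,t)\rangle=M(s+t)$ for all $s,t\ge0$.
\item[(ii)] $F_\theta(t)$ is nonnegative and nondecreasing in $\theta$.
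\item[(iii)] Under {\bf (MI)}, $\Var m(0,t)\ge\frac12M(2t)$ for all large $t$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Part (i).} The kernel $k_s(x,y):=E_x[W_s;X_s=y]$ is symmetric, by
(\ref{fkB}) with $B\uparrow\Z^d$. The Markov property, a translation of the
medium by $-y$, and this symmetry give
$$
M(s+t)=\sum_y\langle k_s(0,y)\,m(y,t)\rangle
=\sum_y\langle k_s(-y,0)\,m(0,t)\rangle=\langle m(0,s)\,m(0,t)\rangle .
$$

{\it Part (ii).} By (i) and the Cauchy--Schwarz inequality,
$M(s+t)^2\le M(2s)M(2t)$. So $H_1$ is midpoint convex and locally bounded
above, hence convex. The difference quotient
$$
F_\theta(t)+H_1(t)=\frac{H_1(t+\theta t)-H_1(t)}{\theta}
$$
is then nondecreasing in $\theta$, and
$F_\theta(t)\ge F_{-1}(t)=-H_1(0)\ge0$.

{\it Part (iii).} By (i), $\Var m(0,t)=M(2t)(1-e^{-F_1(t)})$. For small
$\theta>0$, (ii) and {\bf (MI)} give
$F_1(t)\ge F_{2\theta}(t)-F_\theta(t)\to\infty$.
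\end{proof}

\subsection{Truncated first moments}
For a finite set $B$, put
$\tilde m_B(x,t):=E_x[W_t;\,X_{[0,t]}\subset B]$. This variable depends only
on the potential in $B$.

\begin{lemma}\label{moment}
For all $p>0$ and $t>0$,
$$
\Big\langle\Big(\sum_{x\in B}\tilde m_B(x,t)\Big)^p\Big\rangle
\le|B|^{p+1}M(pt).
$$
\end{lemma}

\begin{proof}
The sum vanishes if $B$ consists of traps. Otherwise, by (\ref{fkB}), it is
the sum of all entries of $e^{tA_B}$. For a square matrix of size at most
$|B|$ with nonnegative entries, the sum of the entries lies between the
Euclidean operator norm and $|B|$ times that norm. Also
$\|e^{tA_B}\|^p=\|e^{ptA_B}\|$, since $A_B$ is symmetric. Hence
$$
\Big(\sum_{x\in B}\tilde m_B(x,t)\Big)^p
\le|B|^p\,\|e^{ptA_B}\|\le|B|^p\sum_{x\in B}m(x,pt).
$$
Now take expectations.
\end{proof}

\subsection{Correlations of path weights}
Fix $t>0$, consider paths on $[0,t]$, and write $W=W_t$. We ignore the null
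set of paths which jump at time $t$. Let $N=N(X)$ be the number of jumps,
a Poisson variable of mean $Dt$, and let
$$
c(X,X'):=\Cov\big(W(X),W(X')\big),
$$
the covariance being taken under $\mu$ with both paths fixed.

\begin{lemma}\label{correlation}
We have $c\ge0$, and for every path $X$,
$$
\sum_{y\in\Z^d}\int c(X,X')\,P_y(dX')\le e^{N(X)+3Dt}M(2t).
$$
\end{lemma}

\begin{proof}
The weight $W(X)$ is a product of independent factors $e^{av(z)}$, one for
each visited site $z$, where $a>0$ is the time spent at $z$. At a site visited
by both paths we have
$\langle e^{av(z)}\rangle\langle e^{bv(z)}\rangle\le\langle e^{(a+b)v(z)}\rangle$
by H\"older's inequality. Thus $c\ge0$, and $c=0$ if the paths have no site in
common. In all cases, (\ref{basic}) and the Cauchy--Schwarz inequality give
$c\le e^{H(2t)}\le e^{2Dt}M(2t)$. Finally, $X$ visits at most
$1+N(X)\le e^{N(X)}$ sites, and for each such site $z$,
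$$
\sum_yP_y[X'\text{ visits }z]=\sum_yP_0[X'\text{ visits }z-y]
\le 1+Dt\le e^{Dt}.\qedhere
$$
\end{proof}

\section{The annealed and Gaussian regimes}

Assume also {\bf (MI)}, and take $t$ large enough for Lemma
\ref{annealed}(iii) to apply. For a finite set $\Lambda$ with $n\ge1$ points
put
$$
Z:=\sum_{x\in\Lambda}m(x,t),\qquad s_1:=\langle Z\rangle,\qquad
s_2:=\sqrt{\Var Z}.
$$
Since $c\ge0$, Fubini's theorem shows that the variables $m(x,t)$ have
nonnegative covariances. Therefore
\begin{equation}\label{scales}
s_1=nM(t),\qquad s_2^2\ge n\Var m(0,t)\ge\tfrac12\,nM(2t).
\end{equation}
We shall approximate $Z$ by a sum of independent variables, bound their
moments, and read off the four regimes.

\subsection{Partition analysis}
Given a tiling of $\Z^d$ by cubes $B$, write
\begin{equation}\label{split}
Z=S+R,\qquad S:=\sum_BY_B,\qquad
Y_B:=\sum_{x\in B\cap\Lambda}\tilde m_B(x,t),
\end{equation}
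where the sum runs over the cubes meeting $\Lambda$. There are at most $n$ of
these, and the $Y_B$ are independent. The remainder $R\ge0$ is the contribution
of the paths which visit more than one cube.

\begin{proposition}\label{partition}
For every integer $\ell\ge1$ there is a nonrandom tiling by cubes of $\ell^d$
sites such that
$$
\frac{\langle R\rangle}{\langle Z\rangle}+\frac{\Var R}{\Var Z}
\le\frac{2+20Dt}{\ell}.
$$
\end{proposition}

\begin{proof}
Let $P:=n^{-1}\sum_{x\in\Lambda}P_x$, with expectation $E$, so that $Z=nE[W]$.
Define a measure $Q$ on paths by
$$
\frac{dQ}{dP}(X):=\frac n2\left(\frac{\langle W(X)\rangle}{\langle Z\rangle}
+\frac{\Cov(W(X),Z)}{\Var Z}\right).
$$
Here $\Cov(W(X),Z)=n\int c(X,X')P(dX')\ge0$, so $Q$ is a probability
measure. If $\mathcal C$ is a nonrandom set of paths and
$R=nE[W;\mathcal C]$, then, because $c\ge0$,
$$
\Var R=n^2\iint_{\mathcal C\times\mathcal C}c\,dP\,dP
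\le nE\big[\Cov(W(X),Z);\,\mathcal C\big].
$$
It follows that
\begin{equation}\label{loss}
\frac{\langle R\rangle}{\langle Z\rangle}+\frac{\Var R}{\Var Z}
\le2Q[\mathcal C].
\end{equation}

By (\ref{basic}), (\ref{scales}) and Lemma \ref{correlation},
$$
\frac{dQ}{dP}\le\frac12\big(e^{Dt}+2e^{N+3Dt}\big)\le2e^{N+3Dt}.
$$
Jensen's inequality and $E[e^{2N}]=e^{(e^2-1)Dt}$ now give
\begin{equation}\label{jumps}
\int N\,dQ\le\log\int e^N dQ\le\log2+(e^2+2)Dt\le1+10Dt .
\end{equation}

For $0\le j<\ell$, consider the tiling by the cubes
$$
(j,\dots,j)+\ell k+\{0,\dots,\ell-1\}^d,\qquad k\in\Z^d,
$$
and let $\mathcal C_j$ be the set of paths visiting more than one of them. An
edge $\{x,x+e_i\}$ joins two different cubes precisely when
$j\equiv x_i+1\pmod\ell$, hence for exactly one $j$. So
$\sum_j1_{\mathcal C_j}\le N$, and by (\ref{jumps}) some $j$ satisfies
$Q[\mathcal C_j]\le(1+10Dt)/\ell$. Apply (\ref{loss}) to this $\mathcal C_j$.
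\end{proof}

From now on $\Lambda=\Lambda_{L(t)}$, $\ell=\lceil(\kappa t+e)^2\rceil$, and
the tiling is the one just found. We write $\bar U:=U-\langle U\rangle$ for
any integrable variable $U$. As $t\to\infty$,
\begin{equation}\label{remainder}
R/s_1\to0\ \text{ in }L^1(\mu),\qquad
\bar R/s_q\to0\ \text{ in }L^q(\mu)\quad(q=1,2).
\end{equation}
For $\kappa>0$ this follows from Proposition \ref{partition}, and for
$\kappa=0$ we have $R=0$.

\subsection{The moment inequality}
Set $q=1$ in part (i) of Theorem \ref{main} and $q=2$ in part (ii). We have
$L^d\le n\le(2L+1)^d$ and $F_{-\epsilon}\ge0$. So the hypothesis in each of the
four cases implies, for large $t$, the corresponding one of
$$
(+)\quad\log n\ge F_\epsilon(qt),\qquad\qquad
(-)\quad\log n\le F_{-\epsilon}(qt)+d\log3 .
$$
Fix $\theta$, positive in case $(+)$ and negative in case $(-)$, such that
$2|\theta|\le\min(\epsilon,1)$ and the limit in {\bf (MI)} holds. Put
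$p:=q(1+\theta)\le3$.

\begin{lemma}\label{key}
In all four cases, $s_q^{-p}\sum_B\langle Y_B^p\rangle\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Lemma \ref{moment} gives $\sum_B\langle Y_B^p\rangle\le n\ell^{4d}M(pt)$, and
(\ref{scales}) gives $s_q^p\ge\frac13(nM(qt))^{1+\theta}$. By the definition
(\ref{F}),
$$
s_q^{-p}\sum_B\langle Y_B^p\rangle
\le3\ell^{4d}\,\frac{M((1+\theta)qt)}{n^\theta M(qt)^{1+\theta}}
=3\ell^{4d}\exp\{\theta F_\theta(qt)-\theta\log n\}.
$$
For either sign of $\theta$, Lemma \ref{annealed}(ii) and $(\pm)$ yield
$\theta\log n\ge\theta F_{2\theta}(qt)-d\log3$. The last expression is
therefore at most
$$
3^{d+1}\ell^{4d}\exp\big\{-\theta\big(F_{2\theta}(qt)-F_\theta(qt)\big)\big\}.
$$
This tends to $0$, because $\log\ell\le3\log(\kappa t+e)$, whereas
$\theta(F_{2\theta}(qt)-F_\theta(qt))/\log(\kappa t+e)\to\infty$ by
{\bf (MI)}.
\end{proof}

If $p\ge1$, then $\langle|\bar Y_B|^p\rangle\le2^p\langle Y_B^p\rangle$, so also
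\begin{equation}\label{centered}
s_q^{-p}\sum_B\langle|\bar Y_B|^p\rangle\to0 .
\end{equation}
It remains to note that the quotients in parts (i) and (ii) of Theorem
\ref{main} are $Z/s_1$ and $\bar Z/s_2$, and to treat the three ranges of $p$.

\subsection{The non-annealed asymptotics}
Here $q=1$ and $\theta<0$, so $0<p<1$. Then $S^p\le\sum_BY_B^p$, and Lemma
\ref{key} gives $S/s_1\to0$ in probability. By (\ref{split}) and
(\ref{remainder}), $Z/s_1\to0$ in probability.

\subsection{The annealed and the non-Gaussian asymptotics}
Here either $q=1$ and $\theta>0$, or $q=2$ and $\theta<0$. In both cases
$1\le p<2$. The inequality of von Bahr and Esseen \cite{vbe} states that
independent centered variables $\xi_i$ satisfy
$\langle|\sum_i\xi_i|^p\rangle\le2\sum_i\langle|\xi_i|^p\rangle$ for
$1\le p\le2$. With (\ref{centered}) it gives $\bar S/s_q\to0$ in probability,
and then $\bar Z/s_q\to0$ in probability by (\ref{remainder}). For $q=1$ this
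says that $Z/s_1\to1$. For $q=2$ it is the second assertion of part (ii).

\subsection{The Gaussian asymptotics}
Here $q=2$ and $\theta>0$, so $p>2$. Lyapunov's theorem
\cite[Theorem 27.3]{bil} states that a sum of independent centered variables,
divided by its standard deviation $\sigma$, converges in law to
${\mathcal N}(0,1)$ if the sum of their $p$-th absolute moments is
$o(\sigma^p)$ for some fixed $p>2$. The standard deviation $\sigma$ of $S$
satisfies $|\sigma-s_2|\le\sqrt{\Var R}=o(s_2)$ by (\ref{remainder}). Thus
(\ref{centered}) is Lyapunov's condition for $\bar S=\sum_B\bar Y_B$, and
$\bar S/s_2$ converges in law to ${\mathcal N}(0,1)$. By (\ref{remainder}), so
does $\bar Z/s_2$. This completes the proof of Theorem \ref{main}.\qed

\end{document}
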